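\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[The complete motion of gyroscopic balls]{The complete motion of gyroscopic balls in $\R^n$: Gaudin magnets and optimal rolling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the integrability of the complete, unreduced motion in the generalized Demchenko case: a ball with a gyroscope and a scalar inertia operator rolls without slipping and twisting over a sphere or a hyperplane in $\R^n$. Earlier results concern only the reduced magnetic flow on $S^{n-1}$. In fact, we treat any number of simultaneously rolling balls, each with its own gyroscope. The equations have the Lax representation of a Gaudin magnet, with poles at the curvatures of the balls. For all dimensions, radii and gyroscopic momenta, every recurrent motion, and hence almost every motion, is quasi-periodic in the original time. On a hyperplane this holds up to a uniform translation. Apart from exceptional radii, the motions for all gyroscopic momenta together are exactly the normal sub-Riemannian geodesics of the constraint distribution. This gives a Hamiltonization that needs neither a reduction nor a change of time. Finally, these integrable systems are universal: every regular $C^2$ arc in the hyperplane is a limit of free motions of carriages on gyroscopic balls.
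\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gyroscopic balls and the reconstruction problem}
The rolling of a ball with a gyroscope is one of the oldest solvable nonholonomic problems. Bobilev and Zhukovskiy studied it on a plane, and Demchenko on a sphere (see \cite{DGJ23} for the history). Zhukovskiy and Demchenko assumed that the inertia operator of the ball together with the gyroscope is scalar. This assumption is called the \emph{Zhukovskiy condition}.

Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ23} formulated the problem in $\R^n$, with the additional constraint of no twisting. Their \emph{generalized Demchenko case} is a gyroscopic $SO(n)$--Chaplygin system. It reduces to the motion of a charge on the round sphere $S^{n-1}$ in a homogeneous magnetic field. They integrated the reduced system for $n=3,4$, and later conjectured its integrability for all $n$ \cite{DGJ25}. The conjecture was proved by Bolsinov, Konyaev and Matveev \cite{BKM} and in \cite{DGJ25b}. A related magnetic flow is studied in \cite{DGJ26}.

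The reduced system describes the path of the contact point on the ball. It does not say where the ball is or how it is turned. For that, one has to solve a linear equation on $SO(n)$ with quasi-periodic coefficients. There is no Floquet theorem for such equations, and they may even be ergodic \cite{El}. Therefore, integrability of the reduced system leaves the nature of the actual motion undecided (see \cite{FGG}).

We solve this reconstruction problem in all dimensions. The solution shows that the Demchenko case is the first member of an infinite family of integrable nonholonomic systems with several gyroscopes.

\subsection{Results and plan of the paper}
In Section \ref{sec2} we define systems of $N$ gyroscopic balls and derive their equations of motion. The class contains the generalized Demchenko case, a spherical ball bearing with two gyroscopes, and a carriage on $N$ balls of arbitrary radii. A homogeneous magnetic field in the ambient space is also allowed.

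In Section \ref{sec3} we find a Lax representation (Theorem \ref{lax}), which identifies the system with a Gaudin magnet. The associated linear problem, evaluated at the curvatures of the balls and of the support, is precisely the set of reconstruction equations. The idea that the radius of a sphere can serve as a spectral parameter comes from the theory of integrable curve flows \cite{DS, BLPT}.

In Section \ref{sec4} we show that the nonholonomic flows for all values of the gyroscopic momenta form a single Hamiltonian flow, that of the problem of optimal rolling (Theorem \ref{ham}). For one ball, this optimal control problem, its first integrals and its relation to elastic curves were studied by Jurdjevic and Zimmerman \cite{Ju, JZ}. We have not found its identification with the free motion of a gyroscopic ball in the literature.

Our main result is Theorem \ref{main} in Section \ref{sec6}: \emph{for all $n$, $N$, all radii and all gyroscopic momenta, almost every complete motion is quasi-periodic}, up to a uniform translation if the support is a hyperplane. Lax equations are usually linearized on the Jacobians of smooth spectral curves \cite{RS}. Here the most natural gyroscopes have momenta of rank two, so the spectral curves may be singular or have multiple components. Section \ref{sec5} therefore gives a direct argument, which requires no assumption on the spectral curve (Theorem \ref{floquet}).

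In Section \ref{sec7} we prove that a carriage on sufficiently many gyroscopic balls, moving by inertia, follows any prescribed regular arc as closely as desired (Theorem \ref{univ}).

The Zhukovskiy condition and the no-twisting constraint are used throughout. We make no claims about other inertia operators or about rolling with twisting.

\section{Systems of gyroscopic balls}\label{sec2}

\subsection{Definition and examples}
Let $n\ge3$. For $x,y\in\R^n$ and $X,Y\in so(n)$ we set $x\wedge y=xy^T-yx^T$ and $\langle X,Y\rangle=-\frac12\tr(XY)$. Then
\[
\langle X,x\wedge y\rangle=\langle x,Xy\rangle,\qquad [X,x\wedge y]=Xx\wedge y+x\wedge Xy .
\]
Let $e=(0,\dots,0,1)^T$. The \emph{support} $\mathbf S$ is either the sphere $|x|=b$, with the normal $\nu=x/b$ and $\lambda_0=1/b$, or the hyperplane $e^\perp$, with $\nu=e$ and $\lambda_0=0$. In both cases $\dot\nu=\lambda_0\dot x$ along a curve in $\mathbf S$.

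\begin{dfn}
Fix $m_0>0$, matrices $\kappa_0,\dots,\kappa_N\in so(n)$, and numbers $I_i>0$, $\lambda_i\ne\lambda_0$, $i=1,\dots,N$. A \emph{system of $N$ gyroscopic balls} is the nonholonomic system on $Q=\mathbf S\times SO(n)^N\{x,g_1,\dots,g_N\}$ with the Lagrangian
\[
\mathcal L=\frac{m_0}2|\dot x|^2+\frac12\langle x,\kappa_0\dot x\rangle+\sum_{i=1}^N\Big(\frac{I_i}2\langle\Omega_i,\Omega_i\rangle+\langle\kappa_i,g_i^{-1}\dot g_i\rangle\Big),\qquad \Omega_i=\dot g_ig_i^{-1},
\]
and the distribution $\mathcal D\subset TQ$ defined by the constraints
\begin{equation}\label{constr}
\Omega_i=c_i\,\nu\wedge\dot x,\qquad c_i=\lambda_i-\lambda_0,\qquad i=1,\dots,N.
\end{equation}
\end{dfn}

The matrices $\kappa_1,\dots,\kappa_N$ are the momenta of the gyroscopes in the body frames. The matrix $\kappa_0$ describes a homogeneous magnetic field acting on a charge placed at the center of a ball. The basic examples are the following.

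\begin{itemize}
\item[(i)] \emph{The generalized Demchenko case.} A ball of radius $a$ and mass $m$, with the center $x\pm a\nu$, rolls over $\mathbf S$ without slipping and twisting. No twisting means $\Omega_1\in\nu\wedge\R^n$, and no slipping means $(1\pm a\lambda_0)\dot x=\pm a\Omega_1\nu$. Thus $N=1$, $\lambda_1=\mp1/a$, $m_0=ma^2c_1^2$ and $\kappa_0=0$. The parameter $\varepsilon=b/(b\pm a)$ of \cite{DGJ23} equals $\lambda_1/c_1$.

\item[(ii)] \emph{A spherical ball bearing.} A ball of radius $a$ rolls without slipping and twisting between the fixed sphere $\mathbf S$ and a movable concentric shell of radius $b+2a$. Both the ball and the shell carry gyroscopes. Here $N=2$, $\lambda_1=-1/a$ and $\lambda_2=-1/(b+2a)$. Bearings with twisting and without gyroscopes are studied in \cite{DGJb}.

\item[(iii)] \emph{A gyroscopic carriage.} Balls of radii $a_1,\dots,a_N$ roll without slipping and twisting over the hyperplane. Their centers are attached by spherical joints to a frame that can only translate. Here $x$ is the displacement of the frame, $m_0$ is the total mass, and $\lambda_i=-1/a_i$.
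\end{itemize}

\subsection{The equations of motion}
We set $\tau=m_0+\sum_{i=1}^N I_ic_i^2$.

\begin{prop}
A curve satisfying \eqref{constr} is a motion of the system if and only if
\begin{equation}\label{motion}
\tau\langle\ddot x,\delta x\rangle=\Big\langle\Big(\kappa_0+\sum_{i=1}^Nc_i^2\,g_i\kappa_ig_i^{-1}\Big)\dot x,\delta x\Big\rangle\qquad\text{for all}\quad\delta x\in T_x\mathbf S .
\end{equation}
\end{prop}

\begin{proof}
Let $k_i=g_i\kappa_ig_i^{-1}$. The angular momentum of the $i$-th body in space is $I_i\Omega_i+k_i$, and the virtual displacements satisfy $\delta g_ig_i^{-1}=c_i\nu\wedge\delta x$. The Lagrange--d'Alembert principle reads
\[
\langle m_0\ddot x-\kappa_0\dot x,\delta x\rangle+\sum_{i=1}^Nc_i\langle I_i\dot\Omega_i+[\Omega_i,k_i],\nu\wedge\delta x\rangle=0 .
\]
Since $\dot\nu$ is parallel to $\dot x$, we have $\dot\Omega_i=c_i\nu\wedge\ddot x$, and so $\langle\dot\Omega_i,\nu\wedge\delta x\rangle=c_i\langle\ddot x,\delta x\rangle$. Further, for every $X\in so(n)$,
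\begin{equation}\label{bracket}
\langle[\Omega_i,X],\nu\wedge\delta x\rangle=-c_i\langle X\nu\wedge\dot x+\nu\wedge X\dot x,\nu\wedge\delta x\rangle=-c_i\langle X\dot x,\delta x\rangle .
\end{equation}
Substitution gives \eqref{motion}.
\end{proof}

\section{A Lax representation}\label{sec3}

\subsection{The parallel frame}
Let $\sigma$ be the conjugation by the reflection $\Id-2ee^T$. Its eigenspaces in $so(n)$ with the eigenvalues $1$ and $-1$ are $\mathfrak k=so(n-1)$ and $\mathfrak p=e^\perp\wedge e$. By $K=SO(n-1)$ we denote the stabilizer of $e$.

Along a motion, define $\Psi_0(t)\in SO(n)$ by $\dot\Psi_0=\lambda_0(\dot x\wedge\nu)\Psi_0$, with any initial value such that $\Psi_0e=\nu$. The last relation then holds for all $t$. For the hyperplane we take $\Psi_0=\Id$. Set
\[
v=\Psi_0^{-1}\dot x\in e^\perp,\qquad V=v\wedge e,\qquad \Psi_i=g_i^{-1}\Psi_0,\quad i=1,\dots,N .
\]
With the convention $c_0=1$, we introduce
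\[
P_i=\frac{c_i^2}{\tau}\,\Psi_i^{-1}\kappa_i\Psi_i=M_i+p_i\wedge e,\qquad M_i\in\mathfrak k,\quad p_i=P_ie,\quad i=0,\dots,N .
\]
The vector $\dot v$ is the projection of $\Psi_0^{-1}\ddot x$ to $e^\perp$. Hence \eqref{constr} and \eqref{motion} are equivalent to
\begin{equation}\label{frame}
\dot v=\sum_{i=0}^NM_iv,\qquad \dot\Psi_i=\lambda_i\Psi_iV,\quad i=0,\dots,N .
\end{equation}
In particular, $|v|$ is constant, and we get the closed system
\begin{equation}\label{gaudin}
\dot V=\sum_{i=0}^N[M_i,V],\qquad \dot P_i=\lambda_i[P_i,V].
\end{equation}

Let $\Psi(t,\lambda)$ be the solution of
\begin{equation}\label{linear}
\dot\Psi=\lambda\Psi V(t),\qquad \Psi(0,\lambda)=\Id .
\end{equation}
The complete motion is recovered from the values of this one function:
\begin{equation}\label{recon}
\Psi_i(t)=\Psi_i(0)\Psi(t,\lambda_i),\qquad g_i=\Psi_0\Psi_i^{-1}.
\end{equation}
The position is $x=b\Psi_0e$ on the sphere and $x=x(0)+\int_0^tv\,dt$ on the hyperplane.

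\subsection{The Gaudin magnet}

\begin{thm}\label{lax}
The equations of motion of a system of gyroscopic balls imply
\begin{equation}\label{laxeq}
\dot{\mathbf L}(\lambda)=[\mathbf L(\lambda),\lambda V],\qquad
\mathbf L(\lambda)=V+\frac12\sum_{i=0}^N\Big(\frac{P_i}{\lambda-\lambda_i}+\frac{\sigma P_i}{\lambda+\lambda_i}\Big).
\end{equation}
Thus $\det(\mathbf L(\lambda)-\mu\Id)$ is a generating function of first integrals, and \eqref{linear} is the linear problem of the Lax pair.
\end{thm}

\begin{proof}
By \eqref{gaudin}, $\frac{d}{dt}\sigma P_i=-\lambda_i[\sigma P_i,V]$. Therefore the denominators cancel, and
\[
\dot{\mathbf L}-[\mathbf L,\lambda V]=\dot V-\frac12\sum_i[P_i+\sigma P_i,V]=\dot V-\sum_i[M_i,V]=0 .\qedhere
\]
\end{proof}

\begin{rem}
Omit the indices with $\kappa_i=0$, and assume that the remaining $\lambda_i$ are nonzero. In components, $\dot p_i=\lambda_iM_iv$ and $\dot M_i=\lambda_iv\wedge p_i$. Hence the vector $w=v-\sum_i p_i/\lambda_i$ is constant. For a fixed $w$, the system \eqref{gaudin} takes the form of the Euler equations on a sum of copies of $so(n)$,
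\[
\dot P_i=\lambda_i^2\Big[P_i,\frac{\partial h}{\partial P_i}\Big],\qquad h=\frac12\Big|w+\sum_i\frac{P_ie}{\lambda_i}\Big|^2 .
\]
As a function of $1/\lambda$, the matrix $\mathbf L$ has simple poles and the constant term $w\wedge e$. It is the Lax matrix of a Gaudin magnet with the reflection $\sigma$ in the external field $w\wedge e$. For the general theory of such matrices, see \cite{RS}.
\end{rem}

\subsection{The Demchenko case and elastic curves}
In example (i), writing $M=M_1$, we obtain
\[
\dot v=Mv,\qquad \dot M=a^{-2}\,w\wedge v .
\]
These are the equations of a heavy top with a scalar inertia operator in $\R^{n-1}$. They do not contain the radius $b$. The development $y=\int_0^tv\,dt$ of the contact curve satisfies Kirchhoff's equation of an elastic rod,
\[
\ddot y=\big(M(0)+a^{-2}\,w\wedge y\big)\dot y .
\]
For $n=3$ the curvature of $y$ is an affine function of $y$, so $y$ is an Euler elastica. The magnetic geodesic studied in \cite{DGJ23, DGJ25, BKM, DGJ25b} is $\gamma=g_1^{-1}\nu=\Psi_1e$.

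\section{Hamiltonization of the unreduced system}\label{sec4}

On $\mathcal D$ the kinetic energy equals $\frac\tau2|\dot x|^2$. Consider the sub-Riemannian metric $|\dot x|^2$ on $\mathcal D$ and its Hamiltonian $h_{SR}(q,p)=\frac12\big|p|_{\mathcal D_q}\big|^2$ on $T^*Q$. The projections of its trajectories to $Q$ are the \emph{normal geodesics}. They are the normal extremals of the problem of rolling the balls from one position to another along a shortest path. In general, such curves differ from the nonholonomic motions (see \cite{AKN}).

\begin{thm}\label{ham}
Assume that $\kappa_0=0$ and $\lambda_i^2\ne\lambda_0^2$ for $i=1,\dots,N$. A curve in $Q$ is a motion for some gyroscopic momenta $\kappa_1,\dots,\kappa_N$ if and only if it is a normal geodesic of $\mathcal D$.

More precisely, there is an isomorphism of vector bundles $\mathcal D\times so(n)^N\to T^*Q$ that takes the family of nonholonomic flows to the Hamiltonian flow of $h_{SR}$. The phase space with given $\kappa_1,\dots,\kappa_N$ is mapped onto the level set
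\begin{equation}\label{level}
\mu_i=\frac1\tau\,\frac{\lambda_0-\lambda_i}{\lambda_0+\lambda_i}\,\kappa_i,\qquad i=1,\dots,N,
\end{equation}
of the momentum mapping $(\mu_1,\dots,\mu_N)$ of the right action of $SO(n)^N$.
\end{thm}

\begin{proof}
By the Lagrange multiplier rule \cite{AKN, Mo}, the trajectories of $h_{SR}$ are the curves $(q,\partial\mathcal L_{SR}/\partial\dot q)$, where $(q,m_1,\dots,m_N)$ solves the Euler--Lagrange equations of
\[
\mathcal L_{SR}=\frac12|\dot x|^2+\sum_{i=1}^N\langle m_i,\Omega_i-c_i\nu\wedge\dot x\rangle,\qquad m_i\in so(n).
\]
The variation of $m_i$ gives \eqref{constr}. The variation of $g_i$ gives $\dot m_i=[\Omega_i,m_i]$. Thus $m_i=g_i\mu_ig_i^{-1}$, where the constant $\mu_i$ is the value of the momentum mapping. After integration by parts and by \eqref{bracket}, the variation of $\langle m_i,\nu\wedge\dot x\rangle=\langle\nu,m_i\dot x\rangle$ with respect to $x$ equals
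\[
2\lambda_0\langle m_i\dot x,\delta x\rangle-\langle\dot m_i,\nu\wedge\delta x\rangle=(2\lambda_0+c_i)\langle m_i\dot x,\delta x\rangle .
\]
Since $c_i(2\lambda_0+c_i)=\lambda_i^2-\lambda_0^2$, the remaining equation is
\[
\langle\ddot x,\delta x\rangle=\sum_{i=1}^N(\lambda_0^2-\lambda_i^2)\langle g_i\mu_ig_i^{-1}\dot x,\delta x\rangle .
\]
Under the substitution \eqref{level} it coincides with \eqref{motion}. Finally, the covector $p=\partial\mathcal L_{SR}/\partial\dot q$ is given by
\[
p(\delta q)=\langle\dot x,\delta x\rangle+\sum_i\langle m_i,\delta g_ig_i^{-1}-c_i\nu\wedge\delta x\rangle ,
\]
and $(\dot x,m_1,\dots,m_N)\mapsto p$ is a linear isomorphism at every point of $Q$.
\end{proof}

\begin{rem}
In the Demchenko case \eqref{level} reads $\mu_1=\kappa_1/(\tau(1-2\varepsilon))$. The only excluded value is $\varepsilon=1/2$, for which the constraints are holonomic \cite{DGJ23}. The equations of the geodesics obtained in the proof are Wong's equations for the connection $\mathcal D$, as in \cite{Mo}. The theorem holds because the force exerted by each gyroscope is a constant multiple of the corresponding curvature term.
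\end{rem}

\section{Polynomial Lax equations}\label{sec5}

\subsection{The commuting flows}
For a matrix $X(\lambda)$, set $(\vartheta X)(\lambda)=\sigma X(-\lambda)$. Let $\G$ be the Lie algebra of $\vartheta$--invariant polynomials with coefficients in $so(n)$. Their even coefficients lie in $\mathfrak k$, and their odd coefficients in $\mathfrak p$. For an odd $d$, let $\G_d\subset\G$ consist of the polynomials $L=L_0+\dots+\lambda^dL_d$. On $\G_d$ we consider the equation
\begin{equation}\label{poly}
\dot L=[L,\lambda V],\qquad V=L_d .
\end{equation}
By Theorem \ref{lax}, every motion gives a solution with $d=2N+3$, namely
\begin{equation}\label{clear}
L(\lambda)=\lambda\prod_{i=0}^N(\lambda^2-\lambda_i^2)\;\mathbf L(\lambda).
\end{equation}

\begin{dfn}
A function $f(t)$ is \emph{quasi-periodic} if $f(t)=F(\omega_1t,\dots,\omega_lt)$ for a real-analytic function $F$ on a torus $\mathbb T^l$. A trajectory $z(t)$, or its initial point, is \emph{recurrent} if $z(t_j)\to z(0)$ for some sequence $t_j\to+\infty$.
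\end{dfn}

The goal of this section is the following statement.

\begin{thm}\label{floquet}
Let $L(t)$ be a recurrent solution of \eqref{poly}. Then $V(t)$ is quasi-periodic, and so is the solution $\Psi(t,\lambda)$ of \eqref{linear} for every real $\lambda$. The integral $\int_0^tV dt$ is the sum of a linear and a quasi-periodic function.
\end{thm}

We first recall the usual hierarchy of \eqref{poly} (see \cite{RS}). For a Laurent series $Y$ in $\zeta=1/\lambda$, let $Y_+$ be the sum of the terms with strictly positive powers of $\lambda$, and let $Y_-=Y-Y_+$. For $\alpha=(j,k)$, where $j\in\mathbb Z$ and $k$ is odd, $0<k<n$, set
\[
Y_\alpha=\lambda^{2j}L^k,\qquad A_\alpha=(Y_\alpha)_+,\qquad X_\alpha(L)=[L,A_\alpha]=-[L,(Y_\alpha)_-].
\]
The two expressions show that $X_\alpha$ is a polynomial vector field on $\G_d$. It vanishes unless $-kd<2j\le0$. Let $r$ be the number of indices $\alpha$ in this range. The equation \eqref{poly} corresponds to $\alpha=((1-d)/2,1)$.

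Since $[Y_\alpha,Y_\beta]=0$, we have
\[
[Y_\beta,A_\alpha]-[Y_\alpha,A_\beta]=-[A_\alpha,A_\beta]+[(Y_\alpha)_-,(Y_\beta)_-].
\]
The positive part of this identity is the zero curvature equation
\begin{equation}\label{zc}
X_\alpha(A_\beta)-X_\beta(A_\alpha)+[A_\alpha,A_\beta]=0 .
\end{equation}
Hence the fields $X_\alpha$ commute. They are complete, because they preserve the norm of $L(\lambda)$ for every real $\lambda$. They also commute with the conjugations by $K$. Thus the group $H=\R^r\times K$ acts analytically on $\G_d$, and \eqref{poly} is generated by a central element $u_0\in\R^r$ of its Lie algebra.

\subsection{The orbits}
We say that $L$ has a \emph{simple spectrum} if the discriminant $\Delta(\lambda)$ of the characteristic polynomial of $L(\lambda)$ is not identically zero.

\begin{lem}\label{closed}
If $L\in\G_d$ has a simple spectrum, then its $H$--orbit is locally closed.
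\end{lem}

\begin{proof}
For $L'\in\G_d$, write $\hat L'(\zeta)=\zeta^dL'(1/\zeta)$. Let $m$ be the order of vanishing of the discriminant of $\hat L$ at $\zeta=0$. Consider the set $\mathcal Z$ of all $L'\in\G_d$ such that
\begin{itemize}
\item[(a)] $L'$ and $L$ have the same characteristic polynomial;
\item[(b)] modulo $\Delta$, $L'$ is conjugate to $L$ under $GL(n,\R[\lambda]/(\Delta))$;
\item[(c)] modulo $\zeta^m$, $\hat L'$ is conjugate to $\hat L$ under $GL(n,\R[\zeta]/(\zeta^m))$.
\end{itemize}
The groups in (b) and (c) are finite-dimensional real algebraic groups, so $\mathcal Z$ is semialgebraic. It contains the $H$--orbit of $L$, since $A_\alpha$ is a polynomial in $\lambda$ and $(Y_\alpha)_-$ is a polynomial in $\zeta$.

We claim that the velocity $\delta$ of a smooth curve in $\mathcal Z$ at a point $L'$ is tangent to the $H$--orbit of $L'$.

By (a), $\tr(\delta L'^k)=0$ for all $k\ge0$. By (b), $\delta=[L',B_1]+\Delta\delta_1$ for some matrix polynomials $B_1,\delta_1$. Then $\tr(\delta_1L'^k)=0$ as well. Consequently, whenever $\Delta(\lambda)\ne0$, the matrix $\delta_1(\lambda)$ lies in the image of $\ad L'(\lambda)$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $L'(\lambda)$. On that image, $\ad L'(\lambda)$ is annihilated by
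\[
\chi(z)=\prod_{a\ne b}(z-\mu_a+\mu_b).
\]
The coefficients of $\chi$ are real polynomials in $\lambda$, and $\chi(0)=\pm\Delta$. Thus the identity $\chi(\ad L')\delta_1=0$ expresses $\Delta\delta_1$ as the commutator of $L'$ with a matrix polynomial. We get $\delta=[L',B]$ with $B$ polynomial in $\lambda$.

The same argument over $\R[[\zeta]]$, with (c) in place of (b), gives $\delta=[L',C]$ with a power series $C$ in $\zeta$. Taking the skew-symmetric and then the $\vartheta$--invariant parts, we may assume that $B$ and $C$ are skew-symmetric and $\vartheta$--invariant.

The Laurent series $B-C$ commutes with $L'$, which has a simple spectrum. Hence
\[
B-C=\sum_{k=0}^{n-1}f_kL'^k
\]
with uniquely determined $f_k\in\R((\zeta))$. By skew-symmetry only odd $k$ occur, and by $\vartheta$--invariance the $f_k$ are even. Therefore $B-B(0)=(B-C)_+$ is a finite linear combination of the matrices $A_\alpha(L')$. Since $B(0)\in\mathfrak k$, the claim follows.

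Now decompose $\mathcal Z$ into finitely many connected semialgebraic smooth submanifolds, on each of which the dimension of the $H$--orbits is constant (see \cite{BCR}). By the claim and the constancy of the rank, the velocity of a smooth curve in such a submanifold is induced by a smooth curve in the Lie algebra of $H$. Thus each submanifold lies in one orbit. It follows that the orbit of $L$ is a union of some of them, and so it is semialgebraic. A nonempty semialgebraic set contains a nonempty subset that is open in its closure. By homogeneity, the whole orbit is open in its closure.
\end{proof}

\subsection{Multiple eigenvalues}
Next, we show that a simple spectrum can always be arranged by raising the degree. We use a known fact of topological dynamics.

\begin{lem}\label{lift}
Let $\pi\colon\mathcal X\to\mathcal X'$ be a continuous equivariant mapping of flows on metric spaces, with $\mathcal X$ compact. Then every recurrent point $z\in\pi(\mathcal X)$ has a recurrent preimage.
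\end{lem}

\begin{proof}
By Zorn's lemma, there is a minimal element $\mathcal Y$ among the closed invariant sets that meet $\pi^{-1}(z)$. Let $y\in\mathcal Y\cap\pi^{-1}(z)$. The $\omega$--limit set of $y$ lies in $\mathcal Y$, and it meets $\pi^{-1}(z)$ because $z$ is recurrent. Hence it equals $\mathcal Y$ and contains $y$.
\end{proof}

\begin{lem}\label{simple}
For every recurrent solution $L(t)$ of \eqref{poly} there is a recurrent solution in some $\G_{\tilde d}$ that has a simple spectrum and the same leading coefficient $V(t)$.
\end{lem}

\begin{proof}
Write $L$ for the initial value. We first find $Y\in\G$ with a simple spectrum such that $[L,Y]=0$. Take a real $\lambda_*\ne0$ at which the centralizer of $L(\lambda)$ in $so(n)$ has the minimal dimension. This centralizer contains a Cartan subalgebra, and thus a matrix $Y_*$ with distinct eigenvalues. By Cramer's rule, $Y_*$ is the value at $\lambda_*$ of an $so(n)$--valued polynomial $Y_0$ commuting with $L$. After multiplication by a scalar polynomial, we also have $Y_0(-\lambda_*)=0$. Then $Y=Y_0+\vartheta Y_0$ is as required.

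Let $q$ be the degree of $Y$. On the space of elements of $\G$ of degree at most $q$, consider the linear equation
\begin{equation}\label{trunc}
\dot Y=[Y,\lambda V]-\lambda^{q+1}[Y_q,V].
\end{equation}
The commutator $C=[L,Y]$ has the top coefficient $C_{d+q}=[V,Y_q]$, and it satisfies the homogeneous linear equation
\[
\dot C=[C,\lambda V]+\lambda^{q+1}[L,C_{d+q}].
\]
Hence $C\equiv0$, and the last term of \eqref{trunc} vanishes. Thus $\dot L=[L,\lambda V]$, $\dot Y=[Y,\lambda V]$ is a flow on the set of commuting pairs. Its trajectories are bounded, since the norms of $L(\lambda)$ and $Y(\lambda)$ are preserved for real $\lambda$.

Apply Lemma \ref{lift} to the closure of the trajectory of $(L,Y)$. We get a recurrent pair $(L,Y')$, where $Y'$ has the same characteristic polynomial as $Y$. Choose $j\ge0$ with $\tilde d=d+2j>q$. For every $c\in\R$, the matrix $\lambda^{2j}L(t)+cY'(t)$ is a recurrent solution of \eqref{poly} in $\G_{\tilde d}$ with the leading coefficient $V(t)$. For large $c$, its eigenvalues at $\lambda_*$ are distinct.
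\end{proof}

\subsection{Reducibility of the linear problem}

\begin{proof}[Proof of Theorem \ref{floquet}]
By Lemma \ref{simple}, we may assume that the initial value $L$ has a simple spectrum. Let $H_L$ be its stabilizer. By Lemma \ref{closed}, the orbit of $L$ is homeomorphic to $H/H_L$.

Let $E$ be the closure of the subgroup $\exp(\R u_0)H_L$. Since $u_0$ is central, $H_L$ is normal in $E$. The Lie group $E/H_L$ has a dense one-parameter subgroup, so it is either $\R$ or a torus, possibly a point. The first possibility contradicts recurrence.

The Lie algebra of $E$ has an invariant positive definite scalar product. It is therefore the sum of its center $U$ and its commutator subalgebra. The latter lies in the Lie algebra of $H_L$, while $u_0\in U$. Thus $\exp U$ acts transitively on the torus $E/H_L$, and the mapping
\[
U\ni u\longmapsto L(u)=\exp(u)\cdot L
\]
is periodic with respect to a lattice $\Lambda\subset U$ of full rank. Taking $u=tu_0$, we see that $V(t)$ is quasi-periodic.

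For $u\in U\subset\R^r\oplus\mathfrak k$, denote its components by $u_\alpha$ and $u_{\mathfrak k}$. For a real $\lambda$, consider the $\Lambda$--periodic $so(n)$--valued one-form
\[
\mathbf A(\lambda)=du_{\mathfrak k}+\sum_\alpha A_\alpha(L(u))(\lambda)\,du_\alpha
\]
on $U$. It is flat. This follows from \eqref{zc}, the $K$--equivariance of the $A_\alpha$, and the commutativity of $U$. Let $\Psi(u,\lambda)$ solve $d\Psi=\Psi\mathbf A$, $\Psi(0,\lambda)=\Id$. On the line $u=tu_0$ this is the solution of \eqref{linear}.

For $\ell\in\Lambda$ we have $\Psi(u+\ell,\lambda)=\Psi(\ell,\lambda)\Psi(u,\lambda)$. In particular, $\ell\mapsto\Psi(\ell,\lambda)$ is a homomorphism into a compact abelian subgroup of $SO(n)$. A sublattice $\Lambda'$ of finite index is mapped into a torus. Choosing logarithms on a basis of $\Lambda'$, we get a linear mapping $\eta$ from $U$ to the Lie algebra of this torus, such that $\Psi(\ell,\lambda)=\exp\eta(\ell)$ on $\Lambda'$. Then $\Phi(u)=\exp(-\eta(u))\Psi(u,\lambda)$ is analytic and $\Lambda'$--periodic. Hence
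\[
\Psi(tu_0,\lambda)=\exp(t\eta(u_0))\,\Phi(tu_0)
\]
is quasi-periodic.

It remains to consider the integral of $V$. We have $\Psi(u,0)=\exp u_{\mathfrak k}$. Set $\Xi(u)=\partial_\lambda\Psi(u,0)\exp(-u_{\mathfrak k})$. Then
\[
d\Xi=\exp(u_{\mathfrak k})\,\partial_\lambda\mathbf A(0)\exp(-u_{\mathfrak k}),\qquad \Xi(tu_0)=\int_0^tVdt .
\]
Take a basis of $so(n,\mathbb C)$ that diagonalizes the commuting operators $\ad u_{\mathfrak k}$. Each component of $d\Xi$ is then a closed form
\[
\sum_{\xi\in\Lambda^*}e^{\mathrm i(\varphi+\xi)(u)}\theta_\xi .
\]
Here $\varphi\in U^*$, the lattice $\Lambda^*$ consists of the covectors with $\xi(\Lambda)\subset2\pi\mathbb Z$, and the constant covectors $\theta_\xi$ decay exponentially. Closedness means that $\theta_\xi$ is proportional to $\varphi+\xi$ whenever $\varphi+\xi\ne0$. The nonzero elements of $\varphi+\Lambda^*$ are bounded away from zero, so termwise integration produces no small divisors. The primitive is the sum of an affine function and of $e^{\mathrm i\varphi(u)}$ times an analytic periodic function. This proves the last assertion.
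\end{proof}

\begin{rem}
The principle that commuting lifts of the reduced flows give a quasi-periodic reconstruction was developed by Fass\`o, Garc\'ia-Naranjo and Giacobbe \cite{FGG}. The difficulty in applying it is to find such lifts. Here they are provided by \eqref{zc} and Lemmas \ref{closed} and \ref{simple}.
\end{rem}

\section{Quasi-periodicity of the complete motion}\label{sec6}

In the case of a hyperplane, recurrence of a motion is understood modulo translations, that is, in the variables $(\dot x,g_1,\dots,g_N)$.

\begin{thm}\label{main}
Consider a system of gyroscopic balls with arbitrary $n$, $N$, $\lambda_0,\dots,\lambda_N$ and $\kappa_0,\dots,\kappa_N$. Almost every initial condition in $\mathcal D$ gives a recurrent motion. Every recurrent motion has the following form.
\begin{itemize}
\item[(i)] If the support is a sphere, then $x(t),g_1(t),\dots,g_N(t)$ are quasi-periodic.
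\item[(ii)] If the support is a hyperplane, then $g_1(t),\dots,g_N(t)$ and $x(t)-tc$ are quasi-periodic, for some constant vector $c$.
\end{itemize}
In particular, this holds for the generalized Demchenko case in every dimension, for every ratio of the radii and every gyroscope.
\end{thm}

\begin{proof}
For the sphere, consider \eqref{frame} on $e^\perp\times SO(n)^{N+1}$, which is a principal $K$--bundle over $\mathcal D$. For the hyperplane, consider it on $e^\perp\times SO(n)^N$, which is the quotient of $\mathcal D$ by translations. The matrix $\sum_iM_i$ is skew-symmetric and independent of $v$. For a fixed $v$, the equations for $\Psi_i$ are given by left-invariant vector fields. Hence the flow preserves the product of the Lebesgue and Haar measures. The sets $|v|\le const$ are compact and invariant, so the first assertion follows from the Poincar\'e recurrence theorem.

Now consider a recurrent motion. By Lemma \ref{lift}, the initial frame can be chosen so that the corresponding solution of \eqref{frame} is recurrent. The matrix \eqref{clear} depends continuously on $(v,\Psi_0,\dots,\Psi_N)$, and so it is a recurrent solution of \eqref{poly}. The statements (i) and (ii) follow from Theorem \ref{floquet}, the formulas \eqref{recon}, and the expressions for $x$ given after them.
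\end{proof}

\begin{rem}
Recurrence cannot be omitted. For one ball on a plane in $\R^3$, the contact curve may be the Euler elastica with a single loop, which is asymptotic to a straight line.
\end{rem}

\section{Universality of gyroscopic carriages}\label{sec7}

\subsection{The approximation theorem}
A single gyroscopic ball on a hyperplane follows elastic curves. As the number of balls grows, the motion remains integrable, but the restrictions on the shape of the path disappear.

\begin{thm}\label{univ}
Let $a_1,a_2,\dots$ be distinct radii, bounded away from zero, and let $x_*\colon[0,T]\to e^\perp$ be a $C^2$ curve parametrized by arc length. For each $N$ there are gyroscopic momenta $\kappa_1,\dots,\kappa_N$ and a motion $x_N(t)$ of the carriage on the balls of radii $a_1,\dots,a_N$, with $\kappa_0=0$, such that, as $N\to\infty$,
\[
x_N\to x_*\quad\text{uniformly on }[0,T],\qquad \dot x_N\to\dot x_*\quad\text{in }L^2[0,T].
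\]
\end{thm}

For $v\in L^2([0,T],e^\perp)$, let $\Psi_v(t,\lambda)$ be the solution of \eqref{linear} with $V=v\wedge e$. It is an entire function of $\lambda$ of exponential type. Put $v_*=\dot x_*$. We need the following uniqueness statement. The use of developments onto the hyperbolic space in its proof follows Hambly and Lyons \cite{HL}.

\begin{lem}\label{unique}
If $|v|\le1$ almost everywhere and $\Psi_v(T,\lambda)=\Psi_{v_*}(T,\lambda)$ for all $\lambda\in\mathbb C$, then $v=v_*$ almost everywhere.
\end{lem}

\begin{proof}
Let $D=\diag(1,\dots,1,\mathrm i)$ and $s>0$. The matrix $\Gamma_v=D^{-1}\Psi_v(t,\mathrm is)D$ satisfies $\dot\Gamma_v=-s\Gamma_v(ve^T+ev^T)$, and so it lies in $SO^+(n-1,1)$. The curve $\Gamma_v(t)e$ in the hyperbolic space has the speed at most $s$.

We first show that the curve $\Gamma_{v_*}e$ is almost length minimizing. Fix $C>0$ with $|\dot v_*|\le C$, and let $s\ge3C$. Write
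\[
\Gamma_{v_*}^{-1}e=z_ne+\beta v_*+z_\perp,\qquad z_\perp\perp e,v_*,
\]
and set $f=z_n+\beta$, $\rho=|z_\perp|$. Then $f(0)=1$, $\rho(0)=0$, and
\[
\dot f=sf+\langle\dot v_*,z_\perp\rangle,\qquad \frac{d}{dt}\rho^2=-2\beta\langle\dot v_*,z_\perp\rangle,\qquad 2\beta=f-\frac{1+\rho^2}{f}.
\]
As long as $\rho\le f$, we have $\dot f\ge(s-C)f$. Hence $f\ge1$, $|\beta|\le f$, and
\[
\rho(t)\le C\int_0^tf\,dt\le\frac{C}{s-C}f(t)\le\frac12f(t).
\]
Thus the inequality $\rho\le f$ persists on $[0,T]$. Since $f\le\exp\dist(e,\Gamma_{v_*}e)$, we obtain
\[
\dist(e,\Gamma_{v_*}(T)e)\ge sT-CT .
\]

The curves $\Gamma_ve$ and $\Gamma_{v_*}e$ have the same endpoints. Fix $t\in[0,T]$. Each of the points $\Gamma_v(t)e$, $\Gamma_{v_*}(t)e$ is within $st$ of the initial point and within $s(T-t)$ of the final point. Since hyperbolic triangles are uniformly thin, both points are within a distance independent of $s$ of the geodesic segment joining the endpoints. Their distances from $e$ belong to $[st-CT,st]$. Therefore the distance between them is bounded as $s\to+\infty$. The exponential of this distance is the operator norm of $\Gamma_{v_*}(t)^{-1}\Gamma_v(t)$. The case $s\to-\infty$ follows by changing the signs of $v$ and $v_*$.

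We have shown that the entire function $\Psi_{v_*}(t,\lambda)^{-1}\Psi_v(t,\lambda)$ is bounded on the imaginary axis. It is of exponential type, and on the real axis it is orthogonal. By the Phragm\'en--Lindel\"of principle in the four quadrants, it is bounded, and hence equal to its value $\Id$ at $\lambda=0$. Differentiating at $\lambda=0$, we get $\int_0^tv\,dt=\int_0^tv_*\,dt$ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
Let $\lambda_i=-1/a_i$. On $L^2([0,T],e^\perp)$ consider the functional
\[
J_N(v)=\frac12\int_0^T|v|^2dt+N\sum_{i=1}^N\|\Psi_v(T,\lambda_i)-\Psi_{v_*}(T,\lambda_i)\|^2 ,
\]
where $\|\cdot\|$ is the Euclidean norm of a matrix. By the Arzel\`a--Ascoli theorem, weak convergence of $v$ implies uniform convergence of $\Psi_v(\cdot,\lambda_i)$. Hence $J_N$ has a minimizer $v_N$.

Write $\Psi_i(t)=\Psi_{v_N}(t,\lambda_i)$ and $V=v_N\wedge e$. We have
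\[
\delta\Psi_i(T)\Psi_i(T)^{-1}=\lambda_i\int_0^T\Psi_i(\delta v\wedge e)\Psi_i^{-1}dt .
\]
Thus the condition $\delta J_N=0$ takes the form
\[
v_N=\sum_{i=1}^N\lambda_i\Pi_ie,\qquad \Pi_i=\Psi_i^{-1}\mu_i\Psi_i,
\]
with constant $\mu_i\in so(n)$. In particular, $v_N$ is smooth and $\dot v_N=\sum_i\lambda_i^2[\Pi_i,V]e$. The vector $[\Pi_i,V]e$ is the $\mathfrak k$--component of $\Pi_i$ applied to $v_N$. Since $c_i=\lambda_i$ on the hyperplane, we obtain the equations \eqref{frame} with $\kappa_i=\tau\mu_i$. So $x_N=x_*(0)+\int_0^tv_N\,dt$ is a motion of the carriage, and $|v_N|$ is constant.

From $J_N(v_N)\le J_N(v_*)=T/2$ we get
\[
|v_N|\le1,\qquad \|\Psi_{v_N}(T,\lambda_i)-\Psi_{v_*}(T,\lambda_i)\|^2\le\frac T{2N},\quad i\le N .
\]
Let $v$ be the weak limit of a subsequence. Then $|v|\le1$, and $\Psi_v(T,\lambda)=\Psi_{v_*}(T,\lambda)$ at all points $\lambda_i$. These points have a finite accumulation point, so the equality holds for all $\lambda$. By Lemma \ref{unique}, $v=v_*$. Thus $v_N\to v_*$ weakly. Since $\|v_N\|_{L^2}\le\|v_*\|_{L^2}$, the convergence is strong, and the theorem follows.
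\end{proof}

\subsection{Curves of finite type}
Call a curve $x(t)$ in $e^\perp$ a \emph{curve of finite type} if $\dot x\wedge e$ is the leading coefficient of a solution of \eqref{poly}. For a carriage on $N$ balls of distinct radii, with the field $\kappa_0$ allowed, the mapping
\[
(v,M_0,P_1,\dots,P_N)\longmapsto\lambda\prod_{i=1}^N(\lambda^2-\lambda_i^2)\;\mathbf L(\lambda)
\]
is linear and injective. By counting dimensions, it is an isomorphism onto $\G_{2N+1}$. Therefore the paths of gyroscopic carriages are exactly the curves of finite type, and the set of paths available to $N$ balls of distinct radii does not depend on those radii.

In these terms, Theorem \ref{univ} gives a variational proof that arcs of finite type approximate every regular $C^2$ arc, in all dimensions. The approximation of closed curves by closed curves of finite type is a different question, which we do not treat. In $\R^3$ it was studied by spectral methods in \cite{Gr}.

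\end{document}
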